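\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\proj}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{The conductor--discriminant inequality for arbitrary tame covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\proj^1_K$ be a cover of degree $n$ over a complete discretely valued field with perfect residue field, with $X$ of positive genus. If the cover is tame, for instance if the residue characteristic exceeds $n$, we prove that the negative of the Artin conductor of the minimal regular model of $X$ is at most $n-1$ times the valuation of the discriminant of the branch divisor. This was known for cyclic covers. We also treat covers of an arbitrary curve. Both results follow from a sharp bound, in terms of the Milnor number, for the minimal resolution of any tame cover of a plane curve singularity.
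\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, complete for a discrete valuation $v_K$, whose residue field $k$ is perfect of characteristic $p\ge0$. Let $X/K$ be a curve of positive genus with minimal regular model $\mc X$. The degeneration of $X$ is measured by the Artin conductor $\Art(\mc X)$, which satisfies
\begin{equation}\label{Eogg}
-\Art(\mc X)=f_X+N_X-1 .
\end{equation}
Here $f_X$ is the conductor exponent of the Jacobian and $N_X$ is the number of geometric components of the special fiber (cf.\ \cite[Proposition 1]{Liu}). One would like to bound both from an equation for $X$. The first enters the functional equation of the $L$-function, and the second enters the effective Chabauty--Kim bounds of \cite{Betts}.

For tame cyclic covers of the line, the minimal regular normal crossings model is described in \cite{OS25}, and \eqref{Eogg} is bounded by a discriminant in \cite{OSS,St}. A general curve of genus at least $3$ is not a cyclic cover of the line. We prove the bound for tame covers with any monodromy group, Galois or not.

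\begin{theorem}\label{Tmain}(See \S\ref{Sline})
Let $X\to\proj^1_K$ be a cover of degree $n$ that is tame over $\proj^1_{\mc O_K}$. Let $F$ be a nonzero binary form over $\mc O_K$ such that the normalization of $\proj^1_{\mc O_K}$ in $K(X)$ is \'etale away from $F=0$. Then
\[
-\Art(\mc X)\le (n-1)\,v_K(\disc F).
\]
\end{theorem}

A separable cover $X\to Y$ is called \emph{tame over} a regular model $\mc Y$ of $Y$ if the inertia groups of its Galois closure at the closed points of $\mc Y$ have order prime to $p$. This holds for every cover of degree $n$ if $p=0$ or $p>n$, and for $y^n=f(x)$ if $p\nmid n$. The condition does not force $X$ to have tame reduction, since the branch points may generate wild extensions of $K$. The constant $n-1$ is attained with monodromy group $S_n$ (Example~\ref{Esharp}). We do not treat covers that are not tame, and for them the inequality as stated can fail (Example~\ref{Ewild}).

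\subsection{Arbitrary equations and arbitrary bases}

Theorem~\ref{Tmain} applies to a plane equation however singular it is.

\begin{corollary}
Suppose $X$ is birational to $G(x,y)=0$, where $G\in\mc O_K[x][y]$ is monic of degree $n$ in $y$, and $p=0$ or $p>n$. Let $D(x)$ be the product of the distinct irreducible factors of $\disc_yG$ in $\mc O_K[x]$, and let $F=x_0^{1+\deg D}D(x_1/x_0)$. Then
\[
f_X+N_X\le 1+(n-1)\,v_K(\disc F).
\]
\end{corollary}

Indeed, $\mc O_K[x,y]/(G)$ is \'etale over $\mc O_K[x]$ away from $D=0$. For covers of an arbitrary curve $Y$, with no condition on the reduction of $Y$, we prove an inequality of Riemann--Hurwitz type between the two Artin conductors (Theorem~\ref{Tbase}).

\subsection{A high-level summary of the proof}

An Euler characteristic computation reduces everything to the singular points of the branch divisor. There we prove the following statement on surface singularities, which makes sense over $\mathbb C$ as well.

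\begin{theorem}(See Theorem~\ref{Tlocal})
Let $B$ be a singular reduced curve, with Milnor number $\mu$, on a regular surface germ. For any tame normal cover of degree $n$ that is \'etale away from $B$, the closed fiber of the minimal resolution has Euler characteristic at most $1+(n-1)\mu$.
\end{theorem}

The bound does not mention the ramification along the individual branches of $B$, which makes it suitable for induction. If $B$ has multiplicity at least $3$, we blow up and add the exceptional curve to $B$; this lowers $\mu$. The induction stops at double points, whose local fundamental groups are in general nonabelian. We do not classify their covers. Instead, one weighted blowup presents the exceptional curve upstairs as a three-point cover of $\proj^1_k$. All remaining singularities are toric and lie over the three points, and the Riemann--Hurwitz formula limits their number.

\subsection{Relationship with earlier work}

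For elliptic curves, the Ogg--Saito formula \cite{Ogg,Saito} identifies $-\Art(\mc X)$ with the valuation of the minimal discriminant. The inequality for hyperelliptic curves is due to Liu in genus $2$ \cite{Liu}, to Srinivasan under hypotheses on the Weierstrass points \cite{Sri15,Sri19}, and to Obus and Srinivasan whenever $p\ne2$ \cite{OS24}. Obus, Srinivasan and Stewart recently proved it for $y^n=f(x)$ with $p\nmid n$ \cite{OSS,St}. That theorem is the closest to ours, and we do not use it. The case $v_K(\disc F)=0$ of Theorem~\ref{Tmain} is a form of the good reduction theorems of Grothendieck, Fulton and Beckmann (see \cite{Beck}).

Resolving a cover by blowing up its branch curve goes back to Jung. Comparing conductor and discriminant along these blowups, by means of a formula for the Swan conductor of a tame cover, is the strategy of \cite{OS24}, and we follow it. What we add is the local inequality above and its proof for arbitrary monodromy.

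\subsection{Outline of the paper}
Section~\ref{Sprelim} recalls the structure of tame covers of toric singularities. Section~\ref{Sdouble} treats double points, and \S\ref{Slocal} treats all plane curve singularities. The global inequalities are proved in \S\ref{Sglobal}, and \S\ref{Sexamples} contains examples.

\section*{Notation and conventions}

Our invariants are unchanged on passing to the completion of the maximal unramified extension of $K$, so we take $k$ algebraically closed. We fix a uniformizer $\pi_K$, with $v_K(\pi_K)=1$. Curves over $K$ are smooth, projective and geometrically connected, and models are proper and flat. If $p=0$, every positive integer counts as prime to $p$.

We write $\chi$ for the compactly supported $\ell$-adic Euler characteristic, where $\ell\neq p$, and $\Sw(X)$ for the Swan conductor of $H^1(X_{\overline K},\Q_\ell)$. For any regular model $\mc X'$ of $X$,
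\[
-\Art(\mc X')=\chi(\mc X'_k)-\chi(X_{\overline K})+\Sw(X).
\]
Blowing up a closed point raises this by $1$, so it is smallest for the minimal regular model. All our schemes are excellent. Thus normalizations, and the exceptional fibers of minimal resolutions, may be computed after completion.

\section{Preliminaries on tame covers of surfaces}\label{Sprelim}

\subsection{Definitions}
A \emph{regular germ} is the spectrum $S$ of a complete regular local ring of dimension $2$ with residue field $k$. Let $B\subset S$ be a nonempty reduced curve with $r$ branches, and let $\delta$ be the colength of $\mc O_B$ in its normalization. The \emph{Milnor number} of $B$ is
\[
\mu=2\delta-r+1 .
\]
It is zero if $B$ is regular and positive otherwise.

\begin{defn}
A \emph{tame cover} $T$ of $(S,B)$ is the normalization of $S$ in a finite \'etale cover of $S\setminus B$ whose monodromy group has order prime to $p$. We allow $T$ to be disconnected. We write $\eps(T)$ for the Euler characteristic of the fiber, over the closed point of $S$, of the minimal resolution of $T$.
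\end{defn}

Any other resolution is obtained from the minimal one by blowing up points, and so gives an upper bound for $\eps(T)$.

\subsection{Toric points}
By a \emph{toric point} we mean a complete local log regular surface with residue field $k$ and two boundary branches $D_1,D_2$. It is described by a lattice $N\cong\Z^2$ and a cone with primitive generators $w_1,w_2$. Its \emph{index} is $\nu=[N:\Z w_1+\Z w_2]$, and it is regular exactly when $\nu=1$. We use two standard facts.
\begin{enumerate}[(a)]
\item Subdividing the cone gives a modification with toric points, and with one exceptional $\proj^1_k$ for each new ray \cite[\S\S9--10]{Kato}. In particular, there is a resolution by a chain of at most $\nu-1$ rational curves.
\item The connected normal covers that are \'etale away from $D_1\cup D_2$ and have monodromy of order prime to $p$ correspond to sublattices $N'\subseteq N$ of index prime to $p$. Such a cover has degree $[N:N']$ and is the toric point given by $N'$ and the same cone. This is the logarithmic Abhyankar lemma \cite[\S\S4, 7.6]{Ill}.
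\end{enumerate}
In (b), the reduced preimage of $D_1$ is a regular curve. The ramification index $e$ along it is the order of $w_1$ in $N/N'$, and its degree over $D_1$ is $i=[N:N']/e$.

\begin{lemma}\label{Ltoric}
In the situation of {\upshape(b)}, let $\nu'$ be the index of the cover.
\begin{enumerate}[\upshape(i)]
\item If $\nu=1$, then $\nu'\le e$.
\item If the cover is unramified along $D_2$, then $\nu'=\nu/i$ and $\gcd(\nu',e)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_2$ be the order of $w_2$ in $N/N'$. Then $\nu'=\nu ee_2/[N:N']$. This gives (i) and the formula in (ii). In (ii), the group $N/N'$ is a quotient of $N/\Z w_2\cong\Z$, in which $w_1$ has image $\pm\nu$. So $i=\gcd(\nu,[N:N'])$, and $\nu/i$ is prime to $[N:N']/i=e$.
\end{proof}

\begin{corollary}\label{Cnode}
Let $T$ be a tame cover of $(S,B)$ of degree $n$.
\begin{enumerate}[\upshape(i)]
\item If $B$ is regular, then $T$ is regular, and in each component of $T$ the reduced preimage of $B$ maps isomorphically to $B$. So $\eps(T)\le n$ is the number of geometric points above the generic point of $B$.
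\item If $B$ is a node, then $\eps(T)\le n$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $T$ is connected. For (i), use Lemma~\ref{Ltoric}(ii) with $\nu=1$ and $D_1=B$. For (ii), we have $\eps(T)\le\nu'\le e\le n$.
\end{proof}

\section{Covers of double points}\label{Sdouble}

In this section $B\subset S$ has multiplicity $2$ and is not a node.

\subsection{A weighted blowup}

\begin{lemma}\label{Lblowup}
There is a toric modification $\widetilde S\to S$ with a single exceptional curve $E\cong\proj^1_k$, and there are points $Q_0,Q_1,Q_2\in E$, with the following properties. All other points of $E$ are regular on $\widetilde S$ and miss the strict transform $\widetilde B$. Moreover:
\begin{enumerate}[\upshape(i)]
\item If $B$ has two branches, then $\mu=2j-1$ with $j\ge2$. The point $Q_0$ is toric of index $j$ and is not on $\widetilde B$. At $Q_1$ and $Q_2$, the surface is regular and $E\cup\widetilde B$ has a node.
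\item If $B$ has one branch, then $\mu=2j$ with $j\ge1$. The points $Q_0$ and $Q_1$ are toric of indices $2j+1$ and $2$ and are not on $\widetilde B$. The point $Q_0$ is resolved by $j$ curves. At $Q_2$, the surface is regular and $E\cup\widetilde B$ has a node.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The branches are regular. If they meet with multiplicity $j$, then $\delta=j$, and $B$ is given by $y(y-ux^j)=0$ for some parameters $x,y$ and some unit $u$. Subdivide the quadrant attached to $(x,y)$ along $(1,j)$. One chart is regular, with coordinates $x$ and $y/x^j$, and $\widetilde B$ meets $E$ transversally where $y/x^j$ equals $0$ or $u$. The remaining point of $E$ corresponds to the cone spanned by $(1,0)$ and $(1,j)$.

(ii) Let $\ord$ be the valuation on the normalization of $\mc O_B$, and choose parameters $x,y$ with $\ord x=2$. As long as $\ord y$ is even, we can raise it by subtracting a unit times a power of $x$. This process stops, since otherwise $y\in x\mc O_B$ and $B$ is regular. So we may assume $\ord y=2j+1$. As $\mc O_B/(x)$ has basis $1,y$, the value semigroup is generated by $2$ and $2j+1$. Hence $\delta=j$.

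Subdivide along $(2,2j+1)$. The two new cones have indices $2j+1$ and $2$, and the first is resolved by the rays through $(1,1),\dots,(1,j)$. Since $y^2/x^{2j+1}$ has order $0$, the curve $\widetilde B$ meets $E$ at a third point $Q_2$. There $E$ is cut out by $y/x^j$, which has order $1$. So $E\cup\widetilde B$ has a node.
\end{proof}

\subsection{The exceptional curve as a three-point cover}

Let $T$ be a connected tame cover of $(S,B)$ of degree $n$. Let $\widetilde T$ be the normalization of $\widetilde S$ in its function field, and let $C$ be the reduced preimage of $E$. The curve $C$ is regular by \S\ref{Sprelim} and connected by Zariski's connectedness theorem. So it is irreducible, and
\[
n=de,
\]
where $d$ is the degree of $C\to E$ and $e$ is the ramification index along $C$. The singular points of $\widetilde T$ are toric and lie over $Q_0,Q_1,Q_2$.

\begin{lemma}\label{Lthree}
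Suppose that for $h=0,1,2$, every point of $\widetilde T$ over $Q_h$ is resolved by a chain of at most $\lambda_h$ curves. Then
\[
\eps(T)\le 2+\lambda_0+\lambda_1+\lambda_2+(d-1)\max(\lambda_0,\lambda_1,\lambda_2).
\]
\end{lemma}

\begin{proof}
Let $s_h\ge1$ be the number of points over $Q_h$. The cover $C\to E$ is tame, and it is \'etale away from the $Q_h$ by Corollary~\ref{Cnode}(i). Thus
\begin{equation}\label{ERH}
s_0+s_1+s_2-d=\chi(C)\le2 .
\end{equation}
Resolving the toric points gives $\eps(T)\le\chi(C)+\sum s_h\lambda_h$. By \eqref{ERH}, $\sum(s_h-1)\le d-1$, and the lemma follows.
\end{proof}

\begin{prop}\label{Pdouble}
We have $\eps(T)\le1+(n-1)\mu$. If $\mu$ is odd and at least $5$, then $\eps(T)\le2+(n-1)(\mu-1)$.
\end{prop}

\begin{proof}
If $n=1$, then $\eps(T)=1$. If $n=2$, then $p\ne2$, and $T$ is the double cover branched along $B$ or along one of its two branches. It is a rational double point of type $A_\mu$ in the first case and regular in the second. So $\eps(T)\le\mu+1$, which gives both bounds. From now on $n\ge3$.

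\emph{Case 1: $\mu=2j-1$.} By Lemma~\ref{Ltoric}, we may take $(\lambda_0,\lambda_1,\lambda_2)=(j-1,e-1,e-1)$. The maximum is at most $e(j-1)$, so
\[
\eps(T)\le2+(j-1)+2(e-1)+(n-e)(j-1).
\]
For $j=2$ this is $n+e+1\le2n+1\le1+3(n-1)$. For $j\ge3$ we have $2(e-1)\le(e-1)(j-1)$. Hence
\[
\eps(T)\le2+n(j-1)\le2+(n-1)(2j-2).
\]
This is the second bound, which implies the first.

\emph{Case 2: $\mu=2j$ and $e\ge2$.} We may take $\lambda_0=2j$, $\lambda_1\le1$ and $\lambda_2=e-1$. The maximum is at most $2j(e-1)$. By Lemma~\ref{Lthree}, the bound $\eps(T)\le1+2j(de-1)$ holds provided that
\begin{equation}\label{Eneed}
e+\lambda_1\le2j(d+e-3).
\end{equation}
Suppose $e$ is even. By Lemma~\ref{Ltoric}(ii), every point over $Q_1$ is regular and has $i=2$. So $d\ge2$ and we may take $\lambda_1=0$. Then \eqref{Eneed} follows from $e\le2(e-1)$.

Suppose $e$ is odd. Then \eqref{Eneed} holds with $\lambda_1=1$ unless $(d,e,j)=(1,3,1)$. In that case the point over $Q_0$ would have index $3=e$, contradicting Lemma~\ref{Ltoric}(ii).

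\emph{Case 3: $\mu=2j$ and $e=1$.} A point over $Q_0$ with $i=1$ is isomorphic to $Q_0$, and any other has index at most $(2j+1)/3$. So we may take $(\lambda_0,\lambda_1,\lambda_2)=(j,1,0)$, and $\eps(T)\le3+jn$. This is at most $1+2j(n-1)$ unless $(n,j)=(3,1)$.

In this last case $i$ divides $2$ at the points over $Q_1$, so $s_1\ge2$. Then $s_0\le2$ by \eqref{ERH}. Since $i$ divides $3$ at the points over $Q_0$, there is just one of them, and it is regular. Taking $\lambda_0=0$ gives $\eps(T)\le5$, as required.
\end{proof}

\section{Covers of arbitrary plane curve singularities}\label{Slocal}

Call $B\subset S$ \emph{large} if it has multiplicity at least $3$, or consists of two regular branches meeting with multiplicity at least $3$. A large curve has $\mu\ge4$. Note that $B$ is large whenever some regular branch meets the union of the others with multiplicity at least $3$.

\begin{theorem}\label{Tlocal}
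Let $B$ be a singular reduced curve on a regular germ $S$, and let $T$ be a tame cover of $(S,B)$ of degree $n$.
\begin{enumerate}[\upshape(i)]
\item We have $\eps(T)\le1+(n-1)\mu$.
\item If $B$ is large, then $\eps(T)\le2+(n-1)(\mu-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both parts together by induction on $\mu$. Each passes to disjoint unions, because $\mu\ge1$ in (i) and $\mu\ge3$ in (ii). So we may assume that $T$ is connected, and also that $n\ge2$. Then the bound in (ii) implies the bound in (i). Let $m$ be the multiplicity of $B$. The case $m=2$ is covered by Corollary~\ref{Cnode}(ii) and Proposition~\ref{Pdouble}. It remains to prove (ii) for $m\ge3$.

Blow up the closed point of $S$. Let $E$ be the exceptional curve, and let $P_1,\dots,P_t$ be the points where it meets the strict transform $\widetilde B$. At $P_h$, let $\delta_h$ and $r_h$ be the invariants of $\widetilde B$, and let $m_h$ be its intersection number with $E$. Then $\sum m_h=m$, $\sum r_h=r$ and $\sum\delta_h=\delta-\binom m2$. The curve $E\cup\widetilde B$ is singular at $P_h$, with Milnor number $\mu_h=2\delta_h+2m_h-r_h$. Therefore
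\begin{equation}\label{Emu}
\sum_{h}\mu_h=\mu-1-m(m-3)<\mu .
\end{equation}

Normalize the blowup in the function field of $T$, and let $T_h$ be the resulting tame cover of degree $n$ of the germ at $P_h$. By Corollary~\ref{Cnode}(i), the normalization is regular over $E\setminus\{P_1,\dots,P_t\}$. The reduced preimage of this open curve is an \'etale cover of some degree $d$ with $1\le d\le n$, and it is tame at the punctures. Hence
\begin{equation}\label{Estep}
\eps(T)\le(2-t)d+\sum_h\eps(T_h).
\end{equation}
We apply the induction hypothesis to the $T_h$, using \eqref{Emu}.
\begin{enumerate}[(a)]
\item If $t\ge2$, then (i) gives $\eps(T)\le(2-t)+t+(n-1)(\mu-1)$.
\item If $t=1$ and $m\ge4$, then (i) gives
\[
\eps(T)\le n+1+(n-1)(\mu-5)=2+(n-1)(\mu-4).
\]
\item If $t=1$, $m=3$ and $d\le n-1$, then $E\cup\widetilde B$ is large at $P_1$, since $m_1=3$. So (ii) gives $\eps(T)\le(n-1)+2+(n-1)(\mu-2)$.
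\item If $t=1$, $m=3$ and $d=n$, then the cover is unramified along $E$. So $T_1$ is \'etale away from $\widetilde B$, whose Milnor number is $\mu-6$. By (i), or by Corollary~\ref{Cnode}(i) if $\widetilde B$ is regular, $\eps(T_1)\le n+(n-1)(\mu-6)$. Thus $\eps(T)\le2+(n-1)(\mu-4)$.
\end{enumerate}
In each case (ii) follows.
\end{proof}

\section{The Artin conductor of a tame cover}\label{Sglobal}

Let $X\to Y$ be a cover of degree $n$ that is tame over a regular model $\mc Y$, and assume that its branch points are separable over $K$. Let $\mc W$ be the normalization of $\mc Y$ in $K(X)$, and let $\mc X'$ be the minimal resolution of $\mc W$. By purity, the branch locus of $\mc W\to\mc Y$ is a divisor $\mc B$, which we take reduced.

For a point $z\in\mc Y$, let $n-a_z$ be the number of geometric points of $\mc W$ above $z$. For a component $Z$ of $\mc B$, or a branch of $Z$ at a closed point, we use the same notation with $z$ the generic point of $Z$. Put
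\[
\kappa_Z=\begin{cases}
v_K(\disc(K(Z)/K))&\text{if $Z$ is horizontal},\\
2g(Z)-2&\text{if $Z$ is vertical, of geometric genus $g(Z)$}.
\end{cases}
\]
At a singular point $P$ of $\mc B$, write $\delta_P,r_P,\mu_P$ for the invariants of the germ of $\mc B$, and $\eps_P$ for the invariant of the induced tame cover. Set
\[
\Delta_P=\eps_P-n+\sum_\beta a_\beta ,
\]
where $\beta$ runs over the $r_P$ branches of $\mc B$ at $P$. At a regular point of $\mc B$, the same expression vanishes by Corollary~\ref{Cnode}(i).

\subsection{An exact formula}

We use the following special case of Vidal's theorem \cite{Vidal} that sheaves with the same wild ramification have cohomology with the same Swan conductor. Let $U\subseteq Y$ be open, and let $V\to U$ be finite \'etale of degree $n$ and tame over $\mc Y$. Then
\begin{equation}\label{Evidal}
\sum_q(-1)^q\Sw H^q_c(V_{\overline K},\Q_\ell)=n\sum_q(-1)^q\Sw H^q_c(U_{\overline K},\Q_\ell).
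\end{equation}

\begin{prop}\label{Pformula}
We have
\[
-\Art(\mc X')=-n\Art(\mc Y)+\sum_Za_Z\kappa_Z+\sum_P\Delta_P .
\]
\end{prop}

\begin{proof}
For $Z$ horizontal, let $n_Z=[K(Z):K]$, and let $\sigma_Z$ be the Swan conductor of the permutation representation on its geometric points. Then $\kappa_Z=n_Z-1+\sigma_Z$.

The curve $Z$ has a single closed point, and a decomposition group of $Z$ lies in an inertia group of that point. So the residue fields of the points of $X$ above $Z$ are tame over $K(Z)$, of total degree $n-a_Z$. A tame extension of $K(Z)$ of degree $c$ has Swan conductor $c\,\sigma_Z$ over $K$, by transitivity of the different. Applying \eqref{Evidal} to the complement of the branch points, we obtain
\[
\Sw(X)=n\Sw(Y)+\sum_{Z\text{ horizontal}}a_Z\sigma_Z .
\]
The Riemann--Hurwitz formula gives
\[
\chi(X_{\overline K})=n\chi(Y_{\overline K})-\sum_{Z\text{ horizontal}}a_Zn_Z .
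\]

Let $\Sigma$ consist of the singular points of $\mc B$ and the closed points of its horizontal components. Over $\mc Y_k\setminus\mc B$, the map $\mc X'\to\mc Y$ is \'etale of degree $n$. For $Z$ vertical, the reduced preimage of $Z\setminus\Sigma$ is an \'etale cover of degree $n-a_Z$. These covers of curves are tame at the boundary, so
\[
\chi(\mc X'_k)=n\chi(\mc Y_k)-\sum_{Z\text{ vertical}}a_Z\,\chi(Z\setminus\Sigma)+\sum_{P\in\Sigma}(\eps_P-n).
\]
Let $b_Z$ be the number of branches of $Z$ at points of $\Sigma$. For $Z$ vertical, $-\chi(Z\setminus\Sigma)=\kappa_Z+b_Z$. For $Z$ horizontal, $b_Z=1$ and $n_Z+\sigma_Z=\kappa_Z+b_Z$. Combine the three displayed formulas, and distribute the terms $a_Zb_Z$ among the points of $\Sigma$.
\end{proof}

\subsection{Covers of an arbitrary curve}

\begin{theorem}\label{Tbase}
If $X$ has positive genus and minimal regular model $\mc X$, then
\[
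-\Art(\mc X)\le-n\Art(\mc Y)+\sum_Za_Z\kappa_Z+2\sum_Pa_P\delta_P .
\]
\end{theorem}

\begin{proof}
The cover of the germ at a singular point $P$ has $n-a_P$ connected components. Applying Theorem~\ref{Tlocal}(i) to each gives $\eps_P\le n-a_P+a_P\mu_P$. Every branch $\beta$ at $P$ has $a_\beta\le a_P$. Hence
\[
\Delta_P\le a_P(\mu_P-1+r_P)=2a_P\delta_P .
\]
Now use Proposition~\ref{Pformula} and $-\Art(\mc X)\le-\Art(\mc X')$.
\end{proof}

\subsection{Covers of the line}\label{Sline}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We may assume $\disc F\ne0$, so that the branch points are separable. Take $\mc Y=\proj^1_{\mc O_K}$, which has $\Art(\mc Y)=0$. Removing a factor from $F$ does not increase $v_K(\disc F)$, so we may assume that $F$ is a reduced equation for $\mc B$. Thus $F=F_0$ or $F=\pi_KF_0$, with $F_0$ primitive. Its degree $b$ is at least $3$, since the cover is tame and $X$ has positive genus.

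Let $\delta_0$ be the colength of the coordinate ring of $F_0=0$ in its normalization. Comparing the discriminants of these two rings gives
\begin{equation}\label{Edisc}
v_K(\disc F_0)=\sum_{Z\text{ horizontal}}\kappa_Z+2\delta_0 .
\end{equation}
If $F=F_0$, then $\sum\delta_P=\delta_0$. Every $a_z$ is at most $n-1$ and every $\kappa_Z$ is nonnegative, so we conclude by Theorem~\ref{Tbase}.

Suppose $F=\pi_KF_0$. The special fiber is then a component of $\mc B$, with $\kappa=-2$ and with $a:=a_{\proj^1_k}\ge1$. It meets $F_0=0$ with total multiplicity $b$, so $\sum\delta_P=\delta_0+b$. Also $v_K(\disc F)=v_K(\disc F_0)+2b-2$. By Proposition~\ref{Pformula} and \eqref{Edisc}, it suffices to show that
\begin{equation}\label{Egoal}
\sum_P\Delta_P-2a\le2(n-1)\Big(\sum_P\delta_P-1\Big).
\end{equation}
At each singular point $P$, one branch is the special fiber. Hence $\sum a_\beta\le a+(r_P-1)(n-1)$, and Theorem~\ref{Tlocal}(i) gives
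\[
\Delta_P\le2(n-1)\delta_P-(n-1-a).
\]
This proves \eqref{Egoal} if there are at least two singular points. If there is only one, the special fiber meets the other branches there with multiplicity $b\ge3$, so the singularity is large. Theorem~\ref{Tlocal}(ii) then gives
\[
\Delta_P\le2(n-1)(\delta_P-1)+1+a .
\]
Since $a\ge1$, this again proves \eqref{Egoal}.
\end{proof}

\section{Examples}\label{Sexamples}

\begin{example}
Theorem~\ref{Tlocal}(i) is an equality for $z^n=xy$, which has type $A_{n-1}$. It is also an equality for $z^n=x^2+y^3$ with $n=2,3,4,5$ and $p=0$ or $p>5$. These have types $A_2,D_4,E_6,E_8$.
\end{example}

\begin{example}\label{Esharp}
Let $n\ge3$, and assume $p=0$ or $p>n$. Consider the curve
\[
y^n+(x^2-\pi_K)(y+1)=0
\]
as a cover of the $x$-line. It is the pullback of $s=-y^n/(y+1)$ under $s=x^2-\pi_K$. The latter cover has monodromy group $S_n$ and is branched at $0$, $\infty$ and the unit $s_0=(-n)^n/(n-1)^{n-1}$. It is unramified at $s=-\pi_K$, so the pullback still has group $S_n$. We may take
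\[
F=x_0\,(x_1^2-\pi_Kx_0^2)\,(x_1^2-(\pi_K+s_0)x_0^2),
\]
and $v_K(\disc F)=1$. The branch divisor is regular, so $\mc W$ is regular. Its special fiber is irreducible, so it is minimal. The only nonzero term in Proposition~\ref{Pformula} comes from $x^2=\pi_K$, where the cover is totally ramified. Thus $-\Art(\mc X)=n-1$, and Theorem~\ref{Tmain} is an equality.
\end{example}

\begin{example}\label{Ewild}
The elliptic curve $y^3=x(1-x)$ has conductor $27$ over $\Q$. Over a totally ramified extension $K/\Q_3$ of degree $e$ prime to $3$, its Swan conductor is therefore $e$. For the projection to the $x$-line we may take $F=\pi_Kx_0x_1(x_0-x_1)$, and then $(n-1)v_K(\disc F)=8$ for every $e$. So the tameness hypothesis cannot be removed from Theorem~\ref{Tmain} without changing the right side.
\end{example}

\end{document}
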